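# Emergent Lorentz invariance with many Fermi points: When do all quasiparticles share one light cone?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each topologically stable Fermi point generates its own effective metric. The vacuum is Lorentz invariant only if all these metrics coincide and the photon follows them. We consider the one-loop renormalization of $N$ Fermi points with charges $q_a$ coupled to an Abelian gauge field, without assuming that the violation of Lorentz invariance is small. There are three regimes. (1) If the cones are untilted and $(\sum q_a^2)^2/\sum q_a^4>18$, the flow has a global Lyapunov function. Every trajectory then converges to a single light cone, whatever the velocities, their anisotropy and orientation, and the birefringence of the photon. (2) The convergence survives small tilts. (3) With large tilts, photon exchange can instead destroy the stability of the vacuum at a finite scale, however many Fermi points there are.

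## I. Introduction

Lorentz invariance need not be fundamental. Near a topologically stable Fermi point the quasiparticles are chiral and relativistic, and the collective modes act on them as gauge and gravitational fields. This is the central conclusion of Volovik's comparison of superfluid $^3$He-A with the electroweak vacuum [1].

The argument applies to each Fermi point separately, whereas the Standard Model contains 45 chiral fermions. Why should their light cones be the same? The answer suggested in Ref. [1] is the mechanism of Chadha and Nielsen [2], in which the gauge interaction pulls different metrics together as the energy is lowered. But there is no reason for the metrics to be close at the cutoff, so one needs to know the basin of this attraction.

For gauge interactions the attraction is known to first order in the violation [2,3], and at finite velocity ratios for isotropic cones [4–6]. Drummond [7] formulated the renormalization for one fermion metric and a general photon, and studied the flow in two special cases. Pozo, Ferreiros and Vozmediano [8] integrated it numerically for anisotropic and tilted cones with a common velocity tensor.

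The closest global result is that of Zeng [9]. For untilted cones coupled by *Yukawa* interactions, he proved convergence from finite mismatch, under a persistence condition on the couplings. There each field has one velocity matrix, and the largest distance between these matrices does not grow. That argument does not carry over to a gauge field. Fermions with different cones make the vacuum birefringent, and the photon then has no metric at all.

Here we prove global convergence for the gauge interaction, under a condition on the charges alone. We derive the flow in Sec. II and an inequality for a single Fermi point in Sec. III. The convergence theorem is in Sec. IV. In Sec. V we show that the restriction on the tilt cannot simply be dropped. All statements refer to the one-loop equations.

## II. Systems with several Fermi points

Consider $N$ Weyl points with nonzero charges $q_a$ and spectra $\omega^2={\bf p}\cdot C_a{\bf p}$, where ${\bf p}$ is counted from the node. The $C_a$ are arbitrary positive $3\times3$ matrices. We assume that the Fermi level is at the nodes, that the gauge anomaly cancels, and that there is no Chern–Simons term.

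In imaginary time we combine the field strengths into a six-vector $F=({\bf E},{\bf B})$. The photon action is
$$
\frac12\int d^4x\;F\cdot\chi F,\qquad \chi={\rm diag}(\epsilon,\mu^{-1}),
$$
with arbitrary positive tensors $\epsilon$ and $\mu$.

Node $a$ has the metric $g_a^{\mu\nu}\propto{\rm diag}(1,C_a)$, which we normalize to unit determinant. We represent it by the matrix of its Maxwell action:
$$
F\cdot G_aF=\tfrac12\, g_a^{\mu\alpha}g_a^{\nu\beta}F_{\mu\nu}F_{\alpha\beta},\qquad
G_a={\rm diag}(\epsilon_a,\epsilon_a^{-1}),\qquad \epsilon_a=\frac{C_a}{\sqrt{\det C_a}} .
$$
The matrix $G_a$ determines $g_a$. The system is Lorentz invariant when all $G_a$ are equal to one matrix $G$ and $\chi\propto G$.

Let $J$ be the matrix that exchanges ${\bf E}$ and ${\bf B}$. The form $F\cdot JF=2{\bf E}\cdot{\bf B}$ is invariant under linear coordinate changes of unit determinant. Such a change can bring any one $G_a$ to the unit matrix, and we call the resulting coordinates *frame $a$*. It follows that in every frame
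$$
G_a^{-1}=JG_aJ,\qquad \det G_a=1. \tag{1}
$$

Let $l$ be the logarithm of the ratio of the cutoff to the running energy. In frame $a$ the polarization of node $a$ is the standard one. It adds $(q_a^2/12\pi^2)\,G_a\,dl$ to $\chi$, as in Zeldovich's induced electrodynamics [10].

We also compute the self-energy in frame $a$. Write the photon propagator as $D(n)/k^2$, with $n=k/|k|$, in the gauge $Dn=0$. The inverse fermion propagator, with its chiral projector omitted, is
$$
i\gamma\cdot p-iq_a^2\int\frac{d^4k}{(2\pi)^4}\,\frac{\gamma\cdot(2D-{\rm tr}D)(p+k)}{k^2(p+k)^2}.
$$
Here we used $\gamma^\mu(\gamma\cdot v)\gamma^\nu D_{\mu\nu}=\gamma\cdot(2D-{\rm tr}D)v$, so the chirality plays no role. The part of $(p+k)/(p+k)^2$ linear in $p$ is $(1-2nn^T)p/k^2$, and the shell integral of $k^{-4}$ is $dl/8\pi^2$. The tetrad therefore changes by $-(q_a^2/4\pi^2)\langle T\rangle\,dl$, and
$$
\frac{dg_a^{\mu\nu}}{dl}=-\frac{q_a^2}{2\pi^2}\langle T^{\mu\nu}\rangle,\qquad
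T=D+({\rm tr}D)\,nn^T-\tfrac12{\rm tr}D . \tag{2}
$$
The brackets denote the uniform average over $n\in S^3$. A change of gauge only adds a rotation and a rescaling of the tetrad, which are absorbed in the spinor. The vertex is fixed by the Ward identity.

The tensor $T$ is the Maxwell stress
$$
T_{\mu\nu}(F)=F_{\mu\alpha}F_{\nu\alpha}-\tfrac14\delta_{\mu\nu}F_{\alpha\beta}F_{\alpha\beta},
$$
averaged over fields $F=n\wedge A$ with covariance $D$ for $A$. These fields form a three-dimensional subspace ${\cal L}_n\subset\mathbb R^6$. If the columns of $K$ are a basis of ${\cal L}_n$, the covariance of $F$ is
$$
P(n)=K(K^T\chi K)^{-1}K^T. \tag{3}
$$
Put $P_a=\langle P(n)\rangle$, evaluated in frame $a$.

A traceless $\delta g^{\mu\nu}$ changes $F\cdot G_aF$ by $\delta g^{\mu\nu}T_{\mu\nu}(F)$. One also has the identity
$$
T_{\mu\nu}(F)\,T_{\mu\nu}(\tilde F)=(F\cdot \tilde F)^2-(F\cdot J\tilde F)^2 .
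$$
Together these convert Eq. (2) into an equation for $G_a$. Introduce
$$
s=\frac{l}{12\pi^2}\sum_aq_a^2,\qquad w_a=\frac{q_a^2}{\sum_b q_b^2},
$$
and denote $d/ds$ by a prime. The complete one-loop flow is
$$
\chi'=Y\equiv\sum_aw_aG_a,\qquad\quad G_a'=-6w_a\,(P_a-JP_aJ)\quad\text{in frame }a. \tag{4}
$$
Time reflection preserves the block form of $\chi$ and $G_a$.

As a check, take isotropic velocities $v$ and $c=(\epsilon\mu)^{-1/2}$. Then Eq. (4) gives
$$
\frac{dv}{dl}=\frac{q^2}{6\pi^2\epsilon}\left[1-\frac{4v^3}{c(c+v)^2}\right],
$$
in agreement with Ref. [5].

## III. Systems with one Fermi point in a birefringent medium

The average $P_a$ is not an elementary function of $\chi$, but we shall not need to calculate it. For a symmetric matrix $V$ that transforms like $\chi$, define in frame $a$
$$
\delta_a(V)={\rm tr}\,[(JVJ-V)P_a].
$$
By Eq. (4),
$$
{\rm tr}\,(JVJ\,G_a')=-6w_a\,\delta_a(V), \tag{5}
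$$
and the left-hand side is independent of the frame. Thus $\delta_a(V)$ is the rate at which node $a$ reduces its mismatch ${\rm tr}(G_a^{-1}V)$ with a fixed medium $V$.

The node always approaches the actual medium $\chi$. It can recede from a similar medium only at a rate that is quadratic in the difference between the two media. The precise statement follows, with matrix inequalities understood as inequalities of quadratic forms.

**Lemma.** *Let $\chi$ be any positive matrix.*

*(i) If $\alpha\chi\le V\le\beta\chi$ with $\alpha>0$, then*
$$
\delta_a(V)\ge-\tfrac32\left(\sqrt\beta-\sqrt\alpha\right)^2. \tag{6}
$$

*(ii) $\delta_a(\chi)\ge0$, with equality only if $J\chi J=\chi$ in frame $a$.*

The constant in Eq. (6) does not depend on the birefringence or on the metric of the node. This uniformity makes a global result possible.

*Proof.* We work in frame $a$. The positive matrix $V_0=\frac12(V+JVJ)$ commutes with $J$. It is therefore block diagonal in the self-dual and anti-self-dual components $F^\pm$, while $V_0-V$ has only off-diagonal blocks. Let $P^0(n)$ be given by Eq. (3) with $V_0$ in place of $\chi$.

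The group $SO(4)$ acts on $F^+$ and $F^-$ by independent rotations. Choose axes that diagonalize $V_0$ on $F^+$. Consider the identity and the three rotations of $F^+$ by $\pi$ about these axes, with $F^-$ fixed. They preserve $V_0$ and the measure on $S^3$, so they preserve $\langle P^0\rangle$. These four rotation matrices sum to zero. Hence $\langle P^0\rangle$ has no off-diagonal blocks, and
$$
{\rm tr}\,[(V_0-V)\langle P^0\rangle]=0. \tag{7}
$$

For each $n$ choose a basis of ${\cal L}_n$ that is orthonormal with respect to $\chi$. Let $M$ and $M_0$ be the $3\times3$ matrices of $V$ and $V_0$ in this basis. Then $\delta_a(V)=2\langle{\rm tr}(M_0-M)\rangle$, and Eq. (7) reads $\langle{\rm tr}\,M_0^{-1}M\rangle=3$. For any constant $\kappa$ we can therefore complete the square:
$$
\tfrac12\delta_a(V)=\left\langle\big\|M_0^{1/2}-\kappa M_0^{-1/2}M^{1/2}\big\|^2\right\rangle-\left\langle{\rm tr}\,(M^{1/2}-\kappa)^2\right\rangle, \tag{8}
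$$
where $\|A\|^2={\rm tr}\,A^TA$.

The three eigenvalues of $M^{1/2}$ lie between $\sqrt\alpha$ and $\sqrt\beta$. The choice $\kappa=\frac12(\sqrt\alpha+\sqrt\beta)$ gives Eq. (6).

For $V=\chi$ we have $M=1$. With $\kappa=1$ the last term of Eq. (8) vanishes, so $\delta_a(\chi)\ge0$. Equality requires $M_0=1$ for all $n$. The form $V_0-\chi$ then vanishes on all fields $n\wedge A$, which are the fields with $|F^+|=|F^-|$. Since this form is bilinear in $F^+$ and $F^-$, it is zero. ∎

The equality condition in (ii) says that $g_a$ is the preferred metric that Drummond [7] assigns to a birefringent medium. For positive $\chi$ this metric is unique. Indeed, in a general frame the condition is $G_aWG_a=\chi$ with $W=J\chi J$, and its only positive solution is
$$
G_a=W^{-1/2}\,(W^{1/2}\chi W^{1/2})^{1/2}\,W^{-1/2}. \tag{9}
$$

## IV. Systems with many Fermi points

The medium is itself produced by the nodes. It lags behind them, since $\chi$ is the integral of $Y$ over all higher scales. Can this lag sustain a permanent mismatch? It cannot if the effective number of Fermi points,
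$$
N_{\rm eff}=\frac1{\sum_a w_a^2}=\frac{(\sum_a q_a^2)^2}{\sum_a q_a^4},
$$
is large enough.

**Theorem 1.** *Let $N_{\rm eff}>18$. For all positive initial matrices $C_a$, $\epsilon$ and $\mu$, the solution of Eq. (4) exists for all $s\ge0$. There is a metric, with matrix $G_*$, such that as $s\to\infty$*
$$
G_a=G_*+O(s^{-\nu}),\qquad \frac{\chi}{s}=G_*+O(s^{-\nu}),\qquad \nu=\frac{4\min_a q_a^2}{\sum_aq_a^2}. \tag{10}
$$

We first construct the Lyapunov function, then identify the limit, and finally find the rate.

**The Lyapunov function.** The mismatch among the fermions is measured by
$$
U={\rm tr}\,(JYJY)=\sum_{a,b}w_aw_b\,{\rm tr}\,(G_a^{-1}G_b)\ge6 .
$$
To measure the lag, let $m_+$ and $m_-$ be the largest and smallest eigenvalues of $\chi^{-1}Y$, and put
$$
\rho=\ln\frac{m_+}{m_-},\qquad \theta=\tanh\frac\rho2=\frac{m_+-m_-}{m_++m_-}.
$$
Here $\rho$ is Hilbert's projective distance between $\chi$ and $Y$. (The related Thompson distance was used for velocity matrices in Ref. [9].) The frame-independent function
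$$
L=U+4\ln\cosh\frac\rho2 \tag{11}
$$
satisfies, for almost every $s$,
$$
L'\le-2\left(1-\frac{18}{N_{\rm eff}}\right)\frac{(m_+-m_-)^2}{m_++m_-}. \tag{12}
$$

To prove this, take eigenvectors $f_\pm$ with $Yf_\pm=m_\pm\chi f_\pm$, normalized by $f_\pm\cdot Yf_\pm=1$. The functions $m_\pm(s)$ are locally Lipschitz. Wherever they are differentiable, their derivatives equal those of the Rayleigh quotients at fixed $f_\pm$. Since $\chi'=Y$,
$$
(\ln m_\pm)'=f_\pm\cdot Y'f_\pm-m_\pm .
$$
We also have $U'=2\,{\rm tr}(JYJY')$. Consequently
$$
L'=2\,{\rm tr}\,(JVJY')-2\theta\,(m_+-m_-),\qquad V=Y+\theta J\,(f_+f_+^T-f_-f_-^T)\,J .
$$
By Eq. (5) this is
$$
L'=-12\sum_aw_a^2\,\delta_a(V)-2\theta\,(m_+-m_-). \tag{13}
$$

It remains to compare $V$ with $\chi$. The normalization gives $f_\pm f_\pm^T\le Y^{-1}$. Matrix inversion is convex on positive matrices [11], so by Eq. (1)
$$
Y^{-1}\le\sum_aw_aG_a^{-1}=JYJ .
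$$
Thus $0\le Jf_\pm f_\pm^TJ\le Y$, and $(1-\theta)Y\le V\le(1+\theta)Y$. The Lemma applies with
$$
\alpha=(1-\theta)\,m_-=\frac{2m_-^2}{m_++m_-},\qquad \beta=(1+\theta)\,m_+=\frac{2m_+^2}{m_++m_-}.
$$
For these values $(\sqrt\beta-\sqrt\alpha)^2=2\theta(m_+-m_-)$, so $\delta_a(V)\ge-3\theta(m_+-m_-)$. Substitution in Eq. (13) gives Eq. (12).

**The limit.** Separate the size of $\chi$ from its shape by writing $\chi=\lambda X$ with $\det X=1$, and set $d\tau=ds/\lambda$. Since $P_a$ is homogeneous of degree $-1$ in $\chi$, the equations for $X$ and $G_a$ become autonomous:
$$
\frac{dX}{d\tau}=Y-\tfrac16\,{\rm tr}(X^{-1}Y)\,X,\qquad
\frac{dG_a}{d\tau}=-6w_a\,(P_a-JP_aJ)\Big|_{\chi=X}, \tag{14}
$$
the second again in frame $a$. The size obeys
$$
\frac{d\lambda}{ds}=\frac{d\ln\lambda}{d\tau}=\tfrac16\,{\rm tr}(X^{-1}Y)\ge(\det Y)^{1/6}\ge1. \tag{15}
$$
The last step is the concavity of $\ln\det$.

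We now use a moving frame in which $g_1$ stays equal to the unit matrix. Its generator can be chosen to be the symmetric matrix $\frac12\,dg_1/d\tau$. By covariance, the variables $(X,G_2,\dots,G_N)$ in this frame obey an autonomous analytic system, which we call the reduced system.

The sublevel sets of $L$ are compact in the reduced variables. A bound on $U$ bounds every ${\rm tr}\,G_a$, while $\det G_a=1$. A bound on $\rho$ then confines $X$, since $\det X=1$. By Eq. (12) the trajectory stays in such a set, so it exists for all $\tau$. By Eq. (15), $s\to\infty$ as $\tau\to\infty$.

The limit points of the trajectory form a compact invariant set on which $L$ is constant. Along any solution in this set, Eq. (12) forces $m_+=m_-=m$. Hence $Y=m\chi$ and $L=U$, so that
$$
0=U'=-12\sum_aw_a^2\,\delta_a(Y)=-12\,m\sum_aw_a^2\,\delta_a(\chi).
$$
By part (ii) of the Lemma every term vanishes. All $G_a$ are then given by Eq. (9), so they coincide, and $X=Y=G_1$. The reduced trajectory therefore converges to the single point $X=G_a=1$.

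**The rate.** Near this point write $G_a=1+\xi_a$ and $X=1+\xi+\zeta$. The matrices $\xi_a$ and $\xi$ anticommute with $J$. The matrix $\zeta$ commutes with $J$ and is traceless; it contains the birefringence.

The first-order change of $P(n)$ is $-\Pi\,\delta X\,\Pi$, where $\Pi$ is the orthogonal projector on ${\cal L}_n$. In the components $F^\pm$,
$$
\Pi=\frac12\begin{pmatrix}1&R\\R^T&1\end{pmatrix},
$$
with $R$ uniformly distributed over $SO(3)$. Using $\langle R\rangle=0$ and $\langle RB^TR\rangle=B/3$ for any $3\times3$ matrix $B$, we find $P_a-JP_aJ=-\frac23(\xi-\xi_a)$. For $z_a=\xi_a-\xi$, the linearization of Eq. (14) is
$$
\frac{dz_a}{d\tau}=-4w_az_a-\sum_bw_bz_b,\qquad \frac{d\zeta}{d\tau}=-\zeta. \tag{16}
$$
The $z_a$ and $\zeta$ are coordinates of the reduced system near its fixed point.

The first operator in Eq. (16) is symmetric with respect to the norm $\sum w_a\|z_a\|^2$. All its decay rates are at least $\nu=4\min w_a$, and this value is attained if two nodes share the smallest $q_a^2$. Note that $\nu<1$, because $\min w_a\le\sum w_a^2<1/18$.

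The fixed point is thus a sink with a diagonalizable linearization and a quadratic remainder. The deviations from it are therefore $O(e^{-\nu\tau})$. The generator of the moving frame is also $O(e^{-\nu\tau})$, so this frame converges at the same rate. Finally, Eq. (15) gives $s\sim\lambda\sim{\rm const}\cdot e^\tau$ and $\lambda/s=1+O(s^{-\nu})$. This proves Eq. (10). ∎

The limiting cone depends on the initial data and is in general anisotropic in laboratory coordinates, as found in Ref. [8]. It is common to all fields, so one linear change of coordinates removes the anisotropy.

## V. Systems with tilted cones

A tilt adds to the Hamiltonian of a node a term that is linear in momentum and proportional to the unit matrix. It induces a magnetoelectric block in $\chi$. A tilt common to all fields is only a change of coordinates, so it is the relative tilts that matter.

In imaginary time the tilts appear as imaginary entries of $g_a$ and $\chi$. Suppose that node $a$ and the photon have a common timelike direction and common spacelike hyperplanes. If we use these as time and space, both Euclidean forms have positive real parts, and Eq. (2) holds by analytic continuation. The equation for each node involves only that node and the photon, so this choice can be made separately for each node.

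Small tilts do not change the outcome. The reduced system is analytic, and its fixed point is also a sink for complex perturbations, since Eq. (16) is unchanged. Every untilted trajectory enters any given neighborhood of the sink in finite time. By continuity, so do the trajectories that start close enough to it. Hence, for $N_{\rm eff}>18$, *Eq. (10) holds in an open neighborhood of the whole set of untilted initial data*. The size of the allowed tilts may depend on these data.

Large tilts are different. Call the vacuum *stable* if some frame makes the energies of all excitations positive, and *causal* if some time coordinate has slices that are spacelike for all fields.

**Theorem 2.** *There are systems with arbitrarily large $N_{\rm eff}$, and open sets of stable and causal initial data, for which the one-loop flow reaches at finite $l$ a state with two disjoint forward light cones. In this state no frame makes the energies of all quasiparticles positive.*

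*Proof.* We construct a state at $l=0$ in which two cones touch, and show that they are moving apart.

At $l=0$ let the photon have the Maxwell action of a metric $h$, with coupling $e^2$. In this section $g$ and $h$ carry lower indices. Let $h_\mu$ be the eigenvalues of $g^{-1}h$, and put
$$
S=\sum_\mu h_\mu,\qquad \Delta(r)=\prod_\mu(1+rh_\mu).
$$
For real Euclidean metrics, in a frame where $g=1$ and $h$ is diagonal, the Feynman gauge gives
$$
\langle T_{\mu\mu}\rangle=e^2\sum_{\sigma\ne\mu}(I_\mu h_\sigma+I_\sigma h_\mu)-\text{trace part},
$$
$$
I_\mu=\frac{1}{\sqrt{\det h}}\left\langle\frac{n_\mu^2}{n\cdot h^{-1}n}\right\rangle=\frac12\int_0^\infty\frac{r\,dr}{\sqrt{\Delta(r)}}\;\frac{h_\mu}{1+rh_\mu},
$$
where $r$ is a Feynman parameter. Up to a multiple of $g$, Eq. (2) is therefore
$$
\frac{dg}{dl}=\frac{q^2e^2}{4\pi^2}\;g\,\phi(g^{-1}h),\qquad
\phi(b)=\int_0^\infty\frac{r\,dr}{\sqrt{\Delta(r)}}\left[\frac{b(S-2b)}{1+rb}+b\sum_\sigma\frac{h_\sigma}{1+rh_\sigma}\right]. \tag{17}
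$$
This covariant expression continues to Lorentzian metrics as described above.

Take
$$
h=dt^2-4\,dt\,dz-dz^2-dx^2-dy^2,\qquad
g_1=dt^2+4\,dt\,dz-dz^2-\frac{dx^2+dy^2}{\eta},
$$
with small $\eta>0$. The vector $\partial_t$ and the covector $dt$ are timelike for both. The eigenvalues of $g_1^{-1}h$ are $(-3\pm4i)/5$ in the $(t,z)$ plane and $\eta$ in the transverse plane. Thus
$$
S=-\tfrac65+2\eta,\qquad \frac{r}{\sqrt{\Delta(r)}}=\frac{1+O(1/r)}{1+\eta r}\quad(r\ge1).
$$

For $b=(-3\pm4i)/5$ and $r\ge1$, the bracket in Eq. (17) is $S/r+O(r^{-2})+O\big(\eta/(1+\eta r)\big)$. For $b=\eta$ it is $O(\eta/r)+O\big(\eta/(1+\eta r)\big)$. The range $r\le1$ contributes $O(1)$. Hence
$$
\phi\Big(\frac{-3\pm4i}5\Big)=-\frac65\ln\frac1\eta+O(1),\qquad \phi(\eta)=O(1).
$$

The vector $u=\partial_t+\sqrt\eta\,\partial_x$ is null for $g_1$ and timelike for $h$. For small $\eta$,
$$
\frac{d}{dl}\,g_1(u,u)=\frac{q^2e^2}{4\pi^2}\left[-\frac65\ln\frac1\eta+O(1)\right]<0 . \tag{18}
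$$
So $u$ is leaving the cone of node 1.

The hyperplane tangent to this cone along $u$ is the kernel of the covector
$$
\varpi=g_1(u,\cdot)=dt+2\,dz-dx/\sqrt\eta .
$$
Let ${\cal R}$ be the reflection in this hyperplane that preserves $h$. Give node 2 the same charge as node 1 and the metric $g_2=g_1({\cal R}\,\cdot,{\cal R}\,\cdot)$. The two forward cones lie on opposite sides of the hyperplane and touch along $u$. Since ${\cal R}^*dt=dt+O(\sqrt\eta)$, the covector $dt$ is timelike for $g_2$ as well.

Add any number of nodes with the same charge and the metric $h$. To cancel the anomaly, give every node a partner of opposite chirality with the same charge and metric. By symmetry, Eq. (18) also holds for $g_2$ at $l=0$.

For small $l<0$ the vector $u$ and the covector $dt$ are timelike for all fields, so the vacuum is stable and causal. At $l=0$, for $a=1,2$,
$$
\frac{d}{dl}\,g_a^{-1}(\varpi,\varpi)=-\frac{d}{dl}\,g_a(u,u)>0 .
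$$
For small $l>0$ the covector $\varpi$ is therefore strictly positive on the first forward cone and strictly negative on the second. The two cones are disjoint. The inequalities at $l<0$ and $l>0$ are all strict, so they persist under small changes of the initial data. ∎

In the final state, whichever frame is chosen, at least one node is overtilted. Such a type-II node has a surface of zero-energy states [12]. Overtilting by a short-range interaction has been found in mean-field theory [13]. Here it is produced by the gauge field, and a change of frame cannot undo it. Since Eq. (4) is invariant under a common rescaling of $\chi$ and $s$, it occurs at arbitrarily weak coupling.

## VI. Conclusion

Topology makes each Fermi point relativistic. For untilted cones and $N_{\rm eff}>18$, the Abelian gauge field then makes all of them relativistic in the same metric and loses its own birefringence. At one loop this requires neither small initial differences nor a symmetry relating the nodes.

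For equal charges the condition is $N\ge19$. The hypercharges of the 45 fermions of the Standard Model give $N_{\rm eff}=360/19\approx18.9$, and their electric charges give $288/11\approx26.2$. Both sets of charges satisfy it, although the non-Abelian and Yukawa interactions are not included here.

Three limitations remain. (i) The number 18 is sufficient, and we do not claim that it is necessary. Global convergence for $N_{\rm eff}\le18$ is left open. (ii) The approach to the common cone is a small power of a logarithm, so it does not by itself explain the observed accuracy of Lorentz invariance. (iii) For large relative tilts there can be no theorem of the same generality, and the boundary of the basin of attraction is not known.

The last point bears on a question raised in Ref. [1] for Fermi lines: can quantum fluctuations change the dimension of the manifold of zeroes? For Fermi points Theorem 2 shows that, at one loop, they can. The interaction that unifies untilted cones can turn a strongly tilted Fermi point into a Fermi surface.
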